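\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic partitions are governed by Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF=\{F_1,F_2,\ldots\}$, where $F_n$ has $n$ vertices and maximum degree at most $\Delta$, and let $\rho$ be the least constant such that the $r$-color Ramsey number of every $F_n$ is at most $\rho n$. For $r=2$ we prove that every edge-colored complete graph can be partitioned into $\rho\Delta^{O(1)}$ monochromatic copies of members of $\cF$. For increasing sequences $\rho$ copies are necessary, so this determines the answer for each such sequence up to a factor polynomial in $\Delta$. More generally, for $r$ colors and $d$-degenerate $\chi$-colorable graphs,
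$(rd)^{O(1)}(r-1)^{O(r(\chi-2))}\rho\log\Delta$ copies suffice, and none of these factors can be omitted. Every linear Ramsey bound for bounded degree graphs therefore yields a partition theorem of nearly the same strength.
\end{abstract}

\section{Introduction}

Color the edges of a complete graph with $r$ colors. Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} showed that its vertex set can be split into $O(r^2\log r)$ monochromatic cycles, however large the graph is. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} lowered this to $O(r\log r)$ for large graphs, and Bessy and Thomass\'e \cite{BT} proved that two cycles suffice when $r=2$. Each of these results contains a Ramsey statement, since one of the cycles must cover a constant fraction of the vertices.

Such Ramsey statements are known far beyond cycles. Let $R_r(H)$ be the least $N$ such that every $r$-edge-colored $K_N$ contains a monochromatic copy of $H$. This number is linear in $n=|V(H)|$ for graphs of bounded maximum degree \cite{CRST} and for graphs of bounded degeneracy \cite{Lee}. For maximum degree $\Delta$, Dragani\'c and Sudakov \cite{DS} recently proved $R_r(H)\le r^{8r\Delta}n$, and exponential dependence on $\Delta$ is necessary \cite{GRR}. For particular graphs the truth is often much smaller.

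Following a question of Gy\'arf\'as, Grinshpun and S\'ark\"ozy \cite{GS} brought the two subjects together. Let $\cF=\{F_1,F_2,\ldots\}$ be a sequence in which $F_n$ has $n$ vertices. It is \emph{$\Delta$-bounded} if its members have maximum degree at most $\Delta$, and \emph{increasing} if each $F_n$ is a subgraph of $F_{n+1}$. A \emph{tile} is a monochromatic copy of a member of $\cF$. The \emph{tiling number} $\tau_r(\cF)$ is the least $t$ such that the vertex set of every $r$-edge-colored complete graph can be partitioned into at most $t$ tiles. For $\Delta$-bounded $\cF$ they proved $\tau_2(\cF)\le 2^{O(\Delta\log\Delta)}$, improved this to $2^{O(\Delta)}$ in the bipartite case, and conjectured that $\tau_r(\cF)\le 2^{\Delta^{C_r}}$ for every $r$. Corsten and Mendon\c{c}a \cite{CM} showed that $\tau_r(\cF)$ is finite, with a triple exponential bound. Gir\~ao and Janzer \cite{GJ} obtained $2^{O_r(\Delta)}$ for bipartite sequences.

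These are bounds for the worst sequence of a given degree. Grinshpun and S\'ark\"ozy observed that their bounds agree with the Ramsey bounds then known, which suggests a question about individual sequences. Put
\[
\rho_r(\cF)=\sup_n\frac{R_r(F_n)}{n}.
\]
Is partitioning a coloring into tiles ever much harder than finding one large tile? Corsten and Mendon\c{c}a \cite{CM} asked whether $\tau_r(\cF)$ can be bounded in terms of $\rho_r(\cF)$, and recorded an example of Pokrovskiy showing that this fails for stars. We prove that it becomes true, with linear dependence on $\rho_r(\cF)$, once a small overhead is allowed.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all integers $r,\chi,\Delta\ge2$ and $d\ge1$. If $\cF$ is a $\Delta$-bounded sequence of $d$-degenerate $\chi$-colorable graphs, then
\[
\tau_r(\cF)\le (rd)^{C}\,(r-1)^{Cr(\chi-2)}\,\rho_r(\cF)\log\Delta .
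\]
\end{theorem}

The second factor equals $1$ when $r=2$ and when $\cF$ is bipartite. In particular
\[
\tau_2(\cF)\le \Delta^{O(1)}\rho_2(\cF)
\]
for every $\Delta$-bounded sequence. We have not tried to optimize $C$. The next theorem shows that the shape of the bound is correct. Part (a) appears in \cite{CM}, and part (b) is a truncation of Pokrovskiy's example.

\begin{theorem}\label{lower}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] If $\cF$ is increasing, then $\tau_r(\cF)\ge\rho_r(\cF)$.
\item[(b)] For every sufficiently large $\Delta$ there is a $\Delta$-bounded sequence of forests with $\rho_r(\cF)\le r$ and $\tau_r(\cF)\ge\frac r4\log\Delta$.
\item[(c)] For every $\chi\ge2$ there is a $(2\chi-2)$-bounded sequence of $(\chi-1)$-degenerate graphs with $\rho_r(\cF)\le2r+1$ and $\tau_r(\cF)\ge R_{r-1}(K_\chi)-1$.
\end{enumerate}
\end{theorem}

The lower bound in (c) equals $\chi-1$ for $r=2$ and is $2^{\Omega(r\chi)}$ for $r,\chi\ge3$. So the overhead must be at least linear in $d$ for two colors, and it must be exponential in $\chi$ for three or more.

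Theorem \ref{main} can now be combined with any linear Ramsey bound. Besides \cite{DS}, we use $R_r(H)\le32\Delta r^\Delta n$ for bipartite $H$ \cite{FS} and $R_2(H)\le2^{O(d^2)}n$ for $d$-degenerate $H$ \cite{CL}.

\begin{corollary}\label{worst}
Let $\cF$ be $\Delta$-bounded, with $\Delta\ge2$.
\begin{enumerate}
\item[(a)] $\tau_r(\cF)\le r^{O(r\Delta)}$, and $\tau_2(\cF)\le2^{16\Delta}\Delta^{O(1)}$.
\item[(b)] If $\cF$ is bipartite, then $\tau_r(\cF)\le r^{\Delta}(r\Delta)^{O(1)}$.
\item[(c)] If $\cF$ is $d$-degenerate, then $\tau_2(\cF)\le2^{O(d^2)}\log\Delta$.
\end{enumerate}
\end{corollary}

Part (a) includes the conjecture of \cite{GS}. The gain over worst-case bounds is largest when the Ramsey numbers are small. Allen, Brightwell and Skokan \cite{ABS} proved that for every $\Delta$ there is $b>0$ such that, for large $n$, every $n$-vertex graph $H$ with maximum degree at most $\Delta$ and bandwidth at most $bn$ has $R_2(H)\le(2\chi(H)+4)n$. Apply Theorem \ref{main} after replacing the finitely many small members of $\cF$ by edgeless graphs, and discard the small tiles. This gives a polynomial bound.

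\begin{corollary}
If $\cF$ is $\Delta$-bounded, $\Delta\ge 2$, and $F_n$ has bandwidth $o(n)$, then every $2$-edge-colored complete graph contains $\Delta^{O(1)}$ disjoint tiles covering all but $O_\cF(1)$ of its vertices.
\end{corollary}

\section{Notation and tools}

Logarithms are to base $2$, and constants hidden by $O(\cdot)$ are absolute. We work in a fixed $r$-edge-colored complete graph, and $N_c(z)$ is the neighborhood of $z$ in color $c$. A $d$-degenerate graph has a vertex ordering in which each vertex has at most $d$ earlier neighbors, so it is $(d+1)$-colorable. We write $\rho=\rho_r(\cF)\ge1$.

Since $R_r(K_m)\le r^{rm}$, double counting gives the following standard fact:
\begin{equation}\label{cliques}
\text{if $|W|\ge r^{rm}$, some color has at least $r^{-1}\bigl(|W|/r^{rm}\bigr)^m$ cliques of order $m$ in $W$.}
\end{equation}
The parameter $\rho$ enters the proof only through the next lemma.

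\begin{lemma}\label{greedy}
Let $W$ be a set of vertices.
\begin{enumerate}
\item[(a)] For each integer $\ell\ge1$, at most $3\rho\ell$ disjoint tiles in $W$ cover all but at most $2^{-\ell}|W|$ of its vertices.
\item[(b)] If $0\le j\le h$ are integers and $|W|\ge h+j$, then $W$ contains at most $3\rho$ disjoint tiles with exactly $j$ vertices in total.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of $w\ge1$ vertices contains a tile of every order up to $\max\{1,\lfloor w/\rho\rfloor\}\ge w/(2\rho)$. For (a), remove a largest tile $\lceil2\rho\ell\rceil$ times, stopping early if nothing is left. For (b), at least $h$ vertices are always available, so $\lceil2\rho\rceil$ tiles suffice.
\end{proof}

Call a set of vertices in a $d$-degenerate graph \emph{scattered} if they have degree at most $2d$ and pairwise distance at least $5$.

\begin{lemma}\label{scatter}
A $d$-degenerate graph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge2$, has a scattered set of size at least $n/(3d\Delta^5)$.
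\end{lemma}

\begin{proof}
There are at most $dn$ edges, so at least $n/(2d+1)$ vertices have degree at most $2d$. Choose among them greedily, noting that a ball of radius $4$ has at most $\Delta^5$ vertices.
\end{proof}

We use one outside result, Montgomery's robustly matchable graphs.

\begin{lemma}[Montgomery \cite{Mo}]\label{mont}
There is a constant $h_0$ such that for each $h\ge h_0$ there is a bipartite graph of maximum degree at most $100$, with classes $P$ and $Y'\cup Y$, where $|P|=3h$ and $|Y'|=|Y|=2h$, with the following property. For every $Y''\subseteq Y$ of size $h$ there is a perfect matching between $P$ and $Y'\cup Y''$.
\end{lemma}

The regular cylinders in \cite{GS,CM} have relative size at most doubly exponentially small in $\Delta$. Reaching that scale with Lemma \ref{greedy} would cost exponentially many rounds, so we need a larger substitute.

\begin{definition}
A \emph{template} is an $r$-edge-colored complete graph $J$ on $[k]$. A \emph{$J$-box} is a product $U=U_1\times\dots\times U_k$ of nonempty vertex sets, its \emph{sides}, which need not be disjoint. A point $x\in U$ is a \emph{copy} of $J$ if, for all $i\ne j$, the pair $x_ix_j$ is an edge with the color of $ij$. The \emph{density} $t(U)$ is the fraction of points that are copies.
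\end{definition}

\begin{definition}
A $J$-box $U$ is \emph{$(D,s,\xi)$-good} if the following holds for every $j\in[k]$ and every list $i_1,\dots,i_\ell$ of $\ell\le D$ indices different from $j$, with repetitions allowed. For all but at most a $2^{-s}$ fraction of the tuples $(u_1,\dots,u_\ell)\in U_{i_1}\times\dots\times U_{i_\ell}$, there are at least $\xi|U_j|$ vertices $v\in U_j$ such that each $u_av$ is an edge with the color of $i_aj$.
\end{definition}

The positivity argument in the next proof is due to Kelley and Meka \cite{KM}. It was developed for graphs by Kelley, Lovett and Meka \cite{KLM} and by Filmus, Hatami, Hosseini and Kelman \cite{FHHK}. We need polynomial dependence on $D$ for all pairs of sides at once, so we give the full proof.

\begin{lemma}\label{box}
Let $D\ge2$ and $s\ge1$ be integers, let $0<\gamma\le1/2$, and put
\[
L=s(2D)^{31}\log^2(1/\gamma).
\]
Every $J$-box $U^0$ with $t(U^0)\ge\gamma$ contains a $(D,s,\gamma^D/2)$-good box $U$ with $t(U)\ge t(U^0)$ and $|U_i|\ge2^{-L}|U_i^0|$ for every $i$.
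\end{lemma}

\begin{proof}
Let $q$ be the least even integer with $q\ge s+\log(2D)$, and set
\[
\eps=(2D)^{-13},\qquad e_0=4Dq/\eps,\qquad \zeta=\eps\gamma^{e_0},\qquad \theta=\frac{\eps}{4\log(1/\zeta)}.
\]
Then $q\le3sD$ and $\log(1/\zeta)\le2e_0\log(1/\gamma)$, so $\log(1/\gamma)/\theta\le L$.

Choose a box $U\subseteq U^0$ maximizing $t(U)\prod_i|U_i|^\theta$. Comparison with $U^0$ gives $t(U)\ge t(U^0)$ and $(|U_i|/|U_i^0|)^\theta\ge\gamma$, so the sides are large enough. Let $x$ be a uniformly random copy of $J$ in $U$. By maximality, every box $U'\subseteq U$ satisfies
\begin{equation}\label{spread}
\PP(x\in U')\le(|U'|/|U|)^{1-\theta}.
\end{equation}
For $i\ne j$, $u\in U_i$ and $v\in U_j$, define
\[
w_{ij}(u,v)=|U_i||U_j|\,\PP(x_i=u,\ x_j=v).
\]
We have $0\le w_{ij}\le1/\gamma$, and $w_{ij}(u,v)>0$ only if $uv$ is an edge with the color of $ij$. From now on, averages are over independent uniform vertices of the relevant sides.

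Applying (\ref{spread}) with one vertex $u$ removed from $U_i$ gives
$1-\PP(x_i=u)\le(1-1/|U_i|)^{1-\theta}\le1-(1-\theta)/|U_i|$. Hence
\begin{equation}\label{degree}
\E_v\,w_{ij}(u,v)\ge1-\theta\ge1-\eps\qquad\text{for every }u\in U_i.
\end{equation}
Next, all functions $f:U_i\to[0,1]$ and $g:U_j\to[0,1]$ satisfy
\begin{equation}\label{rect}
\E\,w_{ij}(u,v)f(u)g(v)\le(1+\eps)\,\E f\,\E g+\zeta .
\end{equation}
By bilinearity it is enough to check this for indicator functions. With $\mu=\E f\,\E g$, the left side is then at most $\mu^{1-\theta}$ by (\ref{spread}). This is at most $2^{\eps/2}\mu$ if $\mu\ge\zeta^2$, and at most $\zeta$ otherwise.

Let $B$ be a simple graph with $e\le e_0$ edges, and assign indices in $[k]$ to its vertices so that adjacent vertices receive different indices. Give each vertex an independent uniform image in its side, and let $w(B)$ be the expected product of the weights $w_{ij}$ over the edges. Fix an edge and the images of all vertices outside it. Applying (\ref{rect}) to its two ends shows that $w(B)\le(1+\eps)w(B')+\zeta\gamma^{-e}\le(1+\eps)w(B')+\eps$, where $B'$ is $B$ without that edge. By induction,
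\begin{equation}\label{count}
w(B)\le(1+2\eps)^e.
\end{equation}

Now fix $j$. For a list $A=(i_1,\dots,i_\ell)$ of other indices and $u=(u_1,\dots,u_\ell)$, put
\[
\Pi_A(u,v)=\prod_{a=1}^{\ell}w_{i_aj}(u_a,v),\qquad \delta_A(u)=\E_v\,\Pi_A(u,v).
\]
We claim that, for $0\le b\le\lceil\log D\rceil$ and every list $A$ of length at most $2^b$,
\begin{equation}\label{claim}
\PP_u\bigl(\delta_A(u)<1-2^{12b}\eps\bigr)\le(2^b-1)2^{-q}.
\end{equation}
For $b=0$ this follows from (\ref{degree}). Suppose it holds for some $b$ with $2^b<D$, and put $\eta=2^{12b}\eps\le2^{-13}$. Split a list $A$ of length at most $2^{b+1}$ into lists $A_1,A_2$ of length at most $2^b$. Call a tuple $u$ for $A_a$ \emph{typical} if $\delta_{A_a}(u)\ge1-\eta$. Define
\[
g_a(u,v)=\begin{cases}\Pi_{A_a}(u,v)/\delta_{A_a}(u)-1&\text{if $u$ is typical},\\0&\text{otherwise},\end{cases}
\qquad X_a(u,u')=\E_v\,g_a(u,v)g_a(u',v).
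\]
Note that $\E_vg_a(u,v)=0$ for every $u$. All moments of $X_a$ are nonnegative, because
\begin{equation}\label{psd}
\E X_a^l=\E_{v_1,\dots,v_l}\Bigl(\E_u\prod_{h=1}^l g_a(u,v_h)\Bigr)^2 .
\end{equation}
If $u$ and $u'$ are typical, then
$0\le1+X_a(u,u')\le(1-\eta)^{-2}\E_v\Pi_{A_a}(u,v)\Pi_{A_a}(u',v)$. Otherwise $X_a(u,u')=0$. Put $p=\lceil q/\eta\rceil$. The $p$th moment of $\E_v\Pi_{A_a}(u,v)\Pi_{A_a}(u',v)$ equals $w(B)$ for a complete bipartite graph $B$ with at most $2^{b+1}p\le e_0$ edges. So (\ref{count}) gives
\[
\E(1+X_a)^p\le1+(1-\eta)^{-2p}(1+2\eps)^{2^{b+1}p}\le1+e^{7\eta p}\le3e^{7q}.
\]
On the other hand, (\ref{psd}) gives $\E(1+X_a)^p\ge\binom pq\E X_a^q\ge\eta^{-q}\E X_a^q$. As $q\ge2$, we conclude that $\E X_a^q\le(2000\eta)^q$.

Let $Y(u,u')=\E_v\,g_1(u,v)g_2(u',v)$, where $u$ and $u'$ are independent tuples for $A_1$ and $A_2$. Expanding as in (\ref{psd}) and applying the Cauchy--Schwarz inequality,
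\[
\E Y^q\le(\E X_1^q\,\E X_2^q)^{1/2}\le(2000\eta)^q .
\]
Since $q$ is even, $\PP(|Y|>4000\eta)\le2^{-q}$. If $u$ and $u'$ are typical and $|Y|\le4000\eta$, then
\[
\delta_A(u,u')=\delta_{A_1}(u)\,\delta_{A_2}(u')\,(1+Y)\ge1-2^{12}\eta .
\]
The exceptional probability is at most $2(2^b-1)2^{-q}+2^{-q}$, which proves (\ref{claim}).

Take $b=\lceil\log D\rceil$, so that $2^b<2D$. For every list $A$ of length at most $D$, we have $\delta_A(u)\ge1/2$ with probability at least $1-2^{-s}$. Since $\Pi_A\le\gamma^{-D}$, each such $u$ has $\Pi_A(u,v)>0$ for at least $\gamma^D|U_j|/2$ vertices $v$.
\end{proof}

Let $U$ be a $J$-box, and let $\psi$ map the vertices of a graph $H$ to those of $J$ so that every edge goes to an edge of one color $c$. A \emph{placement} of $B\subseteq V(H)$ sends each $v\in B$ to a vertex of $U_{\psi(v)}$. It is \emph{valid} if it sends every edge of $H[B]$ to an edge of color $c$. It need not be injective.

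\begin{lemma}\label{small}
For $D\ge2$ and $0<\gamma\le1/2$ there is $\alpha(D,\gamma)\ge2^{-(D\log(1/\gamma))^{O(1)}}$ such that, whenever $t(U)\ge\gamma$ and $|V(H)|\le D$, at least an $\alpha(D,\gamma)$ fraction of the placements of $V(H)$ are valid.
\end{lemma}

\begin{proof}
Put $\xi=\gamma^D/2$ and $s=\lceil D\log(2/\xi)\rceil+1$, and pass to a good box by Lemma \ref{box}. Let $p_i$ be the probability that a random placement of the first $i$ vertices in this box is valid. Goodness gives $p_{i+1}\ge\xi(p_i-2^{-s})$, so $p_i\ge(\xi/2)^i$ by induction. We may take $\alpha(D,\gamma)=2^{-LD}(\xi/2)^D$.
\end{proof}

The next lemma is the greedy embedding procedure of Fox and Sudakov \cite{FS}, with restrictions on the images of some small sets, which we call \emph{anchors}.

\begin{lemma}\label{embed}
Let $U$ be $(D,s,\xi)$-good, let $H$ have maximum degree at most $\Delta$, and let $\psi$ and $c$ be as above. Let $0<\beta\le\xi$ satisfy $2^s>(4D\Delta/\beta)^D$. Assume the following.
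\begin{enumerate}
\item[(i)] The anchors are disjoint subsets of $V(H)$ of size at most $D$, with no edges between different anchors. For each anchor, at least a $\beta$ fraction of its placements are marked as \emph{allowed}, and these are all valid.
\item[(ii)] The other vertices are ordered so that each has at most $D$ neighbors that are earlier or lie in anchors.
\item[(iii)] $S$ is a set of host vertices with $|S|+|V(H)|\le\beta\min_j|U_j|/(4D)$.
\end{enumerate}
Then $V(H)$ has an injective valid placement that avoids $S$ and is allowed on every anchor.
\end{lemma}

\begin{proof}
Place the anchors one at a time, and then the other vertices in order. For a vertex $v$ outside the anchors, let $B_v$ be its set of neighbors in (ii). Call a placement of $B_v$ \emph{bad} if its image has fewer than $\xi|U_{\psi(v)}|$ common neighbors of color $c$ in $U_{\psi(v)}$. Let $p_v$ be the probability of a bad placement when the unplaced members of $B_v$ are placed uniformly and independently. Initially $p_v\le2^{-s}$.

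Put $\lambda=4D\Delta/\beta$. We ensure that each step multiplies each $p_v$ by at most $\lambda$. At most $D$ steps affect $p_v$. When $v$ is reached we therefore have $p_v<1$, so the placement of $B_v$ is not bad.

Thus at every step, whether it places an anchor or a single vertex, at least a $\beta$ fraction of the choices respect the edges and the restrictions. A step affects at most $D\Delta$ of the numbers $p_v$, and a uniformly random choice preserves each of them in expectation. By Markov's inequality, at most a $\beta/4$ fraction of the choices multiply one of them by more than $\lambda$. By (iii), at most a $\beta/4$ fraction meet $S$ or violate injectivity. A suitable choice remains.
\end{proof}

We also record a crude Ramsey bound. Much better ones are known \cite{CL,Lee}, but only its logarithm will matter.

\begin{lemma}\label{crude}
Every $d$-degenerate graph $H$ with maximum degree at most $\Delta$, where $\Delta\ge2$, has $R_r(H)\le\Delta^{(rd)^{O(1)}}|V(H)|$.
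\end{lemma}

\begin{proof}
Put $D=d+1$. By (\ref{cliques}), if $|W|\ge r^{rD}$, then the box $W^D$ has density at least $\gamma=r^{-1-rD^2}$ for some monochromatic template. Apply Lemma \ref{box}, and then Lemma \ref{embed} without anchors, with $\beta=\xi=\gamma^D/2$ and $s=\lceil D\log(4D\Delta/\beta)\rceil+1$. This finds $H$ provided that $|W|\ge2^L(4D/\beta)|V(H)|$, and $L\le(rd)^{O(1)}\log\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $r,d,\chi,\Delta$ and $\cF$ as in the theorem. We may assume that $\chi\le d+1$. We use the absorbing method of \cite{EGP}. As in \cite{BCFPS,CM}, we build a sequence of ever smaller absorbers and use a Ramsey argument to show that it ends. Each round has three steps.
\begin{itemize}
\item Step 1: Cover almost all remaining vertices greedily.
\item Step 2: Cover the leftover vertices that attach well to a good box, whose sides lie in the absorbers built so far.
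\item Step 3: Build a new absorber among the vertices that do not attach, and use it to enlarge the template and the box.
\end{itemize}
Three lemmas prepare for this. The first provides absorbers. Its idea of exchanging vertices inside a single tile is also used in \cite{GJ}.

\begin{lemma}\label{absorber}
There is $\Lambda_0\le(rd)^{O(1)}\log\Delta$ such that every set $W$ with $|W|\ge2^{\Lambda_0}$ contains sets $Y\subseteq X$ with $|Y|\ge2^{-\Lambda_0}|W|$ and the following property. For every $S\subseteq Y$ with $|S|\le|Y|/2$, the set $X\setminus S$ can be partitioned into at most $4\rho$ tiles.
\end{lemma}

\begin{proof}
Let $h\ge h_0$ and $n=9dh\Delta^5$. By Lemma \ref{scatter}, $F_n$ has a scattered set $P$ of size $3h$. Take the graph of Lemma \ref{mont} on $P$ and $Y'\cup Y$. Form $F^+$ from $F_n-P$ by adding the vertices of $Y'\cup Y$ and, for each edge $py$ of that graph with $p\in P$, joining $y$ to all neighbors of $p$ in $F_n$.

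The graph $F^+$ has at most $2n$ vertices. Its maximum degree is at most $100\Delta$, and it is $200d$-degenerate, as we see by ordering the new vertices last. By Lemma \ref{crude}, $R_r(F^+)\le Kh$ for some $K\le\Delta^{(rd)^{O(1)}}$ independent of $h$. Put $\Lambda_0=\log(Kh_0)$ and $h=\lfloor|W|/K\rfloor$. Let $X$ be the vertex set of a monochromatic $F^+$ in $W$, and identify $F^+$ with this copy. Then $|Y|=2h\ge|W|/K$.

Given $S$, use Lemma \ref{greedy}(b) to remove at most $3\rho$ tiles from $Y\setminus S$, leaving a set $Y''$ of exactly $h$ vertices. Replace each $p\in P$ by its partner in a perfect matching between $P$ and $Y'\cup Y''$. This gives a monochromatic $F_n$ on the rest of $X\setminus S$.
\end{proof}

We call such a pair $(X,Y)$ an \emph{absorber}. The second lemma bounds the number of rounds. Set
\[
M_0=r\chi(r-1)^{r(\chi-2)+1},\qquad m=4\chi M_0,\qquad M=2mM_0 .
\]
A \emph{trap} in a template $J$ is a monochromatic clique $K$ with at least $\chi$ vertices, one of which is called its \emph{tip}. A \emph{pattern} is a map $\phi:V(J)\to[r]$. The trap $K$ \emph{catches} $\phi$ if $\phi$ takes the color of $K$ on at least $\chi-1$ vertices of $K$ other than the tip. The \emph{$(\phi,c)$-extension} of $J$ adds a clique of $m$ new vertices in color $c$, each joined to every $i\in V(J)$ in color $\phi(i)$.

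Consider the following game, which starts from the empty template. In each move, an adversary chooses a color $c$ and a pattern $\phi$ that no declared trap catches. The template is replaced by its $(\phi,c)$-extension, and we may then declare new traps.

\begin{lemma}\label{game}
We can play so that the adversary makes at most $2M_0$ moves and at most $M$ traps are declared. In particular, the template never has more than $M$ vertices.
\end{lemma}

\begin{proof}
We run $m$ Erd\H{o}s--Szekeres trees in parallel. Give the vertices of each added clique the indices $1,\dots,m$, and declare this clique a trap with an arbitrary tip. Call a word over the alphabet $[r]$ \emph{complete} if some letter occurs in it at least $\chi-1$ times.

For each $a\in[m]$ we maintain a set $T_a$ of words, initially empty and always closed under taking prefixes. Its words $w$ are labeled by distinct template vertices $v_a(w)$ of index $a$, subject to two conditions.
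\begin{enumerate}
\item[(1)] No proper prefix of a word in $T_a$ is complete.
\item[(2)] If $wc$ is a prefix of $w'\in T_a$, possibly equal to $w'$, then the edge $v_a(w)v_a(w')$ has color $c$. Moreover, $c$ is not the color of the added clique containing $v_a(w)$.
\end{enumerate}
If $w'\in T_a$ is complete, then by (1) its last letter $c$ occurs exactly $\chi-1$ times. By (2), the vertex $v_a(w')$ and the vertices $v_a(w)$ for which $wc$ is a prefix of $w'$ form a $K_\chi$ of color $c$. We declare it a trap with tip $v_a(w')$.

Suppose the adversary plays $\phi$. Call an index $a$ \emph{blocked} if, for some earlier clique, $\phi$ takes the color of that clique on its vertex of index $a$. Each earlier clique blocks at most $\chi-1$ indices, since it does not catch $\phi$.

For each unblocked $a$, start with the empty word $w$ and, as long as $w\in T_a$, append the letter $\phi(v_a(w))$. This walk never visits a complete word of $T_a$, since the corresponding trap would catch $\phi$. Add the first word it reaches outside $T_a$ to $T_a$, labeled by the new vertex of index $a$. Conditions (1) and (2) are preserved.

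By (1), words have length at most $r(\chi-2)+1$. By (2), each word has at most $r-1$ one-letter extensions in $T_a$. Hence $|T_a|\le M_0$. In each of the first $2M_0+1$ moves, fewer than $2\chi M_0=m/2$ indices are blocked, so more than $m/2$ words are added. There is room for only $mM_0$ words, so there are at most $2M_0$ moves. The number of traps is at most $2M_0+mM_0\le M$.
\end{proof}

We now fix the remaining parameters:
\[
D=3d,\qquad \gamma=r^{-M^3},\qquad \xi=\gamma^D/2,\qquad \gamma_1=\frac{\gamma}{2^{M+1}M},\qquad \omega=3d\chi\Delta^5,
\]
\[
\beta=\min\{\xi,\ \gamma_1^D\alpha(D,\gamma_1)\},\qquad s=\lceil D\log(4D\Delta/\beta)\rceil+1 .
\]
From now on, \emph{good} means $(D,s,\xi)$-good. Since $r\le M$, we have $\log(1/\beta)\le(Md)^{O(1)}$ and $s\le(Md)^{O(1)}\log\Delta$. Let $L$ be given by Lemma \ref{box} for $D$, $s$ and $\gamma$. Choose an integer $\Lambda\le(Md)^{O(1)}\log\Delta$ with
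\begin{equation}\label{Lambda}
\Lambda\ge\max\{L,\Lambda_0\},\qquad 2^\Lambda\ge\max\{r^{3M},\ 8\omega DM/\beta\}.
\end{equation}

Let $U$ be a $J$-box and let $z$ be a vertex outside its sides. Each copy $x$ of $J$ in $U$ determines a pattern $\phi_{z,x}$, whose value at $i$ is the color of $zx_i$. We say that $z$ \emph{attaches} to a trap $K$ if $K$ catches $\phi_{z,x}$ for at least a $1/(2M)$ fraction of the copies $x$. The third lemma shows that one tile can cover all vertices attaching to a given trap.

\begin{lemma}\label{cover}
Let $J$ have at most $M$ vertices, and let $U$ be a good $J$-box with $t(U)\ge\gamma$. Let $Z$ be a nonempty set of vertices that attach to a trap $K$, and let $S$ satisfy $|S|+\omega|Z|\le\beta\min_j|U_j|/(4D)$. Then some tile of order $\omega|Z|$ contains $Z$ and has all its other vertices in $\bigcup_jU_j\setminus S$.
\end{lemma}

\begin{proof}
Let $c$ be the color of $K$, put $n=\omega|Z|$, and fix a proper $\chi$-coloring of $F_n$. By Lemma \ref{scatter}, one class, say class $\chi$, contains a scattered set $\{v_z:z\in Z\}$. Let $H$ be $F_n$ with this set deleted, and take the nonempty neighborhoods $N(v_z)$ as anchors. They are disjoint, there are no edges between them, and every other vertex of $H$ has neighbors in at most one of them. A degeneracy ordering therefore satisfies condition (ii) of Lemma \ref{embed}.

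Choose distinct $a_1,\dots,a_\chi\in K$, with $a_\chi$ the tip. For each $z\in Z$, the pigeonhole principle gives a set $B_z\subseteq K\setminus\{a_\chi\}$ of size $\chi-1$ such that, for at least a $2^{-M}/(2M)$ fraction of the copies $x$, all edges $zx_b$ with $b\in B_z$ have color $c$. Write $B_z=\{b_1,\dots,b_{\chi-1}\}$, with $b_i=a_i$ whenever $a_i\in B_z$. Then $b_i\ne a_j$ for $i\ne j$. Let $\psi$ send a vertex of class $i$ to $b_i$ if it lies in $N(v_z)$, and to $a_i$ if it lies in no anchor. Every edge of $H$ is sent to an edge of $K$.

Project these copies onto the coordinates in $B_z$. We find that the box $\prod_{b\in B_z}(U_b\cap N_c(z))$ contains at least $\gamma_1\prod_{b\in B_z}|U_b|$ copies of $J[B_z]$. So it has density at least $\gamma_1$, and each side has size at least $\gamma_1|U_b|$. By Lemma \ref{small}, at least a $\gamma_1^D\alpha(D,\gamma_1)\ge\beta$ fraction of the placements of $N(v_z)$ in $U$ are valid and lie in $N_c(z)$. Mark these as allowed, apply Lemma \ref{embed}, and send each $v_z$ to $z$.
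\end{proof}

We now construct the partition, following the strategy of Lemma \ref{game}. After $i\ge1$ moves we will have a template $J$, a good $J$-box $U$, disjoint absorbers $(X_1,Y_1),\dots,(X_i,Y_i)$, and a family of disjoint tiles. Put $u=\min_j|U_j|$. These objects will satisfy the following.
\begin{enumerate}
\item[(A)] $t(U)\ge r^{-iM^2}\ge\gamma$.
\item[(B)] Each side of $U$ lies in some $Y_a$ and avoids all tiles, and each $Y_a$ contains a side. The tiles meet $X_a$ only inside $Y_a$.
\item[(C)] The set $W$ of vertices outside all tiles and all the sets $X_a$ has $|W|\le2^{2\Lambda}u$.
\end{enumerate}
At the start the template is empty, and its box consists of a single point and has density $1$. We begin at Step 3, with $Z'$ the entire vertex set and $S=\emptyset$.

\medskip\noindent\textbf{Step 1.} By Lemma \ref{greedy}(a) and (C), at most $9\rho\Lambda$ tiles cover all of $W$ except for a set $Z$ with $|Z|\le2^{-\Lambda}u$.

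\medskip\noindent\textbf{Step 2.} Assign each vertex of $Z$ that attaches to a declared trap to one such trap. By (\ref{Lambda}), $\omega|Z|\le\beta u/(8DM)$. We may therefore apply Lemma \ref{cover} to the traps in turn, each time avoiding the vertices already used. This covers the assigned vertices with at most $M$ disjoint tiles. The set $S$ of vertices that these tiles take from the sides of $U$ satisfies
\begin{equation}\label{used}
|S|\le\frac{\beta u}{8DM}\le\frac{\gamma u}{4M}.
\end{equation}
Let $Z'$ be the set of unassigned vertices of $Z$.

\medskip\noindent\textbf{Step 3.} If $|Z'|<2^{2\Lambda}$, cover $Z'$ with at most $6\rho\Lambda$ tiles by Lemma \ref{greedy}(a), and stop. Otherwise Lemma \ref{absorber} gives an absorber $(X,Y)$ inside $Z'$ with
\[
|Y|\ge2^{-\Lambda}|Z'|\ge r^{3M}.
\]

Call a pattern \emph{free} if no declared trap catches it. A vertex $y\in Y$ attaches to none of the at most $M$ traps, so $\phi_{y,x}$ is free for at least half of the copies $x$. By (A) and (\ref{used}), at most a quarter of the copies meet $S$. Hence at least one eighth of the copies $x$ avoid $S$ and have $\phi_{y,x}$ free for at least $|Y|/8$ vertices $y\in Y$.

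For each such $x$, a single free pattern $\phi$ is shared by at least $r^{-M-3}|Y|\ge r^{rm}$ vertices of $Y$. By (\ref{cliques}), these vertices span at least $r^{-1}(r^{-M-3-rm}|Y|)^m$ cliques of order $m$ in some color $c$. There are at most $r^{M+1}$ pairs $(\phi,c)$. Let the adversary play one that arises from the most copies $x$. For the extended template, the box
\[
\prod_j(U_j\setminus S)\times Y^m
\]
has density at least
\[
t(U)\,r^{-3}\,r^{-M-1}\,r^{-1}\,r^{-m(M+3+rm)}\ge t(U)\,r^{-M^2},
\]
where we used $rm\le M$ and $m\le M/8$. The move is legal, so $i+1\le2M_0\le M$, and this density is at least $\gamma$.

Apply Lemma \ref{box} to obtain the next good box, and add $(X,Y)$ to the list of absorbers. Properties (A) and (B) hold for $i+1$. Before this application every side had size at least $2^{-\Lambda}|Z'|$, since the old sides had at least $u/2\ge|Z'|$ vertices left. Afterwards every side has size at least $2^{-2\Lambda}|Z'|$. The new set $W$ is $Z'\setminus X$, so (C) holds too. Return to Step 1.

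\medskip
By Lemma \ref{game}, the procedure stops after at most $M$ moves. Every vertex outside the absorbers is then covered. By (B) and (\ref{used}), each execution of Step 2 uses at most $u/(4M)\le|Y_a|/(4M)$ vertices of each existing set $Y_a$. Thus at most half of $Y_a$ has been used in total, and what remains of $X_a$ can be partitioned into at most $4\rho$ tiles. Altogether we have used at most
\[
M(9\rho\Lambda+M+4\rho)+6\rho\Lambda\le(Md)^{O(1)}\rho\log\Delta
\]
tiles. Since $M\le8\chi^3r^4(r-1)^{2r(\chi-2)}$ and $\chi\le2d$, the theorem follows. \qed

\section{Proof of Theorem \ref{lower}}

(a) Suppose that $\tau=\tau_r(\cF)$ is finite. Every coloring of $K_{\tau n}$ has a tile with at least $n$ vertices, and this tile contains $F_n$. Hence $R_r(F_n)\le\tau n$.

\medskip
(b) Let $F_n$ be a star for $n\le\Delta$ and edgeless for $n>\Delta$. The pigeonhole principle gives $\rho_r(\cF)\le r$. Color $K_\Delta$ uniformly at random, and put $t=\lfloor\frac r4\log\Delta\rfloor$. A partition into at most $t$ tiles yields $t$ distinct centers, each with a color, such that every other vertex is joined to some center in that center's color. There are at most $(r\Delta)^t$ choices of centers and colors. Since $(1-1/r)^t\ge4^{-t/r}\ge\Delta^{-1/2}$, each choice works with probability at most $\exp(-\Delta^{-1/2}(\Delta-t))$. For large $\Delta$, there is a coloring for which none works.

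\medskip
(c) Let $P_\ell$ be the $(\chi-1)$st power of a path on $\ell$ vertices. Let $\ell(n)$ be the largest $\ell\ge\chi$ with $R_r(P_{2\ell})\le n$. If there is none, put $\ell(n)=1$ and let $F_n$ be edgeless. Otherwise, with $\ell=\ell(n)$, let $F_n$ be a disjoint union of $\lfloor n/\ell\rfloor$ graphs $P_j$ with $\ell\le j<2\ell$ and total order $n$. These graphs have the required degree and degeneracy, and $\ell(n)\to\infty$.

Suppose $F_n$ has an edge. In a coloring of $K_{(2r+1)n}$, remove monochromatic copies of $P_{2\ell}$ until fewer than $n$ vertices remain. At least $n/\ell$ of them have the same color, and their union contains $F_n$. Hence $\rho_r(\cF)\le2r+1$.

Put $q=R_{r-1}(K_\chi)-1$. Take disjoint nonempty sets $A_1,\dots,A_q$ of increasing sizes, growing so fast that $\ell(n)>|A_{i-1}|$ whenever $i\ge2$ and $n\ge|A_i|/q$. Use color $r$ inside each set. Between the sets, follow an $(r-1)$-coloring of $K_q$ with no monochromatic $K_\chi$.

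Every component of a tile is either a single vertex or contains $K_\chi$, so it lies inside one of the sets. Therefore a tile of order $n$ that meets $A_i$ has $\ell(n)\le|A_i|$. Suppose that fewer than $q$ tiles partition the vertex set. For each $i$, some tile covers at least $|A_i|/q$ vertices of $A_i$, and this tile misses $A_1,\dots,A_{i-1}$. These $q$ tiles are distinct, a contradiction. \qed

\section{Concluding Remarks}

The sequence in Theorem \ref{lower}(c) owes its small Ramsey numbers to being disconnected. We do not know whether connected graphs can behave in the same way.

\begin{problem}
Is there, for each $r\ge3$, a constant $C_r$ such that every $\Delta$-bounded sequence of connected graphs satisfies $\tau_r(\cF)\le(\Delta\rho_r(\cF))^{C_r}$?
\end{problem}

For two colors, the best exponent in $\tau_2(\cF)\le d^{C}\rho_2(\cF)\log\Delta$ also remains open. Theorem \ref{lower}(c) shows only that it is at least $1$.

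Theorem \ref{main} takes Ramsey bounds as input and does not improve them. Sudakov \cite{Su} conjectured that $R_2(H)\le2^{O(d)}|V(H)|$ for every $d$-degenerate $H$. This would turn the bound in Corollary \ref{worst}(c) into $2^{O(d)}\log\Delta$. Our theorem also does not cover the result stated in \cite{GS} for arrangeable graphs, whose maximum degree may grow with $n$.

Finally, one may ask for a similar comparison of tiling and Ramsey numbers for hypergraphs. The main missing ingredient is a counterpart of Lemma \ref{box}, whose proof relies on edges having only two ends.

\end{document}
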